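\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EC}{\overline{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[CLASSIFICATION OF CANTOR CIRCLE JULIA SETS]
{AN ELEMENTARY PROOF OF THE CLASSIFICATION OF CANTOR CIRCLE JULIA SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu, Yang and Yin found an explicit family of rational maps which represents, up to topological conjugacy on the Julia sets, all rational maps whose Julia sets are Cantor circles. We give a short proof of their theorem. It locates no critical points, uses no quasiconformal mappings, and treats the hyperbolic and parabolic cases by the same argument. The conjugacy is the restriction of an orientation preserving homeomorphism of the sphere.
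\end{abstract}

\subjclass[2020]{Primary 37F10; Secondary 37F20}
\keywords{Julia sets, Cantor circles, annular systems}

\maketitle

\section{Introduction}

A disconnected Julia set of a rational map may consist entirely of Jordan curves. We call a subset of the Riemann sphere a \emph{Cantor set of circles} if it is homeomorphic to the product $\mathcal{C}\times\mathbb{S}^1$ of the Cantor set and the circle. McMullen \cite[\S7]{Mc} found such Julia sets in the family $z^2+\lambda/z^3$, and they occur for $z^k+\lambda/z^l$ whenever $1/k+1/l<1$ and $\lambda\neq0$ is small (see \cite{DLU}). Ha\"issinsky and Pilgrim \cite{HP} constructed examples with other combinatorics. Qiu, Yang and Yin \cite{QYY} then wrote down a family containing a representative of every possible type. The purpose of this paper is to give a simpler proof of their result.

Let $p\in\{0,1\}$ and $n\geq2$, and let $d_1,\cdots,d_n$ be positive integers with $\xi:=\sum_{i=1}^n1/d_i<1$. The family in question is
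\begin{equation}\label{family}
f_{p,d_1,\cdots,d_n}(z)=z^{(-1)^{n-p}d_1}\prod_{i=1}^{n-1}\big(z^{d_i+d_{i+1}}-a_i^{d_i+d_{i+1}}\big)^{(-1)^{n-i-p}}.
\end{equation}
To specify the parameters, put $\sigma=(-1)^{1-p}$ and choose
\begin{equation}\label{range}
t>\frac{1+(\max_i d_i)\log n}{1-\xi},\qquad
b_i=t\,\Big(\frac{1-\sigma\xi}{d_n-\sigma}-\sum_{j=i+1}^n\frac{2}{d_j}\Big)\quad(0\leq i\leq n).
\end{equation}
Then $b_1<\cdots<b_{n-1}<0$, and these numbers tend to $-\infty$ as $t\to\infty$. The following two statements form the main result of \cite{QYY} (Theorems 1.1 and 1.2 there), with our own choice of the parameters.

\begin{thm}\label{existence}
If $|a_i|=e^{b_i}$ for $1\leq i\leq n-1$, then $f_{p,d_1,\cdots,d_n}$ is hyperbolic and its Julia set is a Cantor set of circles.
\end{thm}

\begin{thm}\label{classification}
Suppose that the Julia set of a rational map $f$ is a Cantor set of circles. Then there are $p$, $n$ and $d_1,\cdots,d_n$ as above with the following property. If $g=f_{p,d_1,\cdots,d_n}$ has parameters as in Theorem \ref{existence}, then an orientation preserving homeomorphism $\phi:\EC\to\EC$ satisfies $\phi(J(f))=J(g)$ and $\phi\circ f=g\circ\phi$ on $J(f)$.
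\end{thm}

In \cite{QYY}, the first theorem is proved by locating all the critical points, estimating their images, and applying the theorem of Pilgrim and Tan \cite{PT} on Julia components. The second is proved for hyperbolic $f$ by using Sullivan's theorem and a quasiconformal pullback. The parabolic case is reduced to the hyperbolic one by Cui's perturbation theorem (see \cite{CT}). Later, Qiu and Yang \cite[\S2]{QY} conjugated every hyperbolic map of this kind to a piecewise monomial model, again by a quasiconformal pullback. Luo \cite[\S10]{Lu} constructed maps with prescribed $d_1,\cdots,d_n$ by quasiconformal surgery.

We use none of these results, nor the classification of periodic Fatou components. Both theorems will follow from one lemma, which compares a system of annulus coverings with the monomial model. It is proved with the contraction principle and the Schwarz lemma. For the maps \eqref{family}, we find the covering annuli where the map is nearly a monomial, and a count of degrees shows that nothing has to be estimated elsewhere. For a general $f$, we find them by a count of Euler characteristics. This count also proves that the circles are nested, which is not part of the definition.

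Several of the ideas come from earlier work. The monomial model appears in \cite{HP} and \cite{QY}. The description of a degenerating map by a piecewise linear function of $\log|z|$ is well known; see \cite[\S2.4]{Ki} for a McMullen map. Proper and exact annular systems were introduced by Cui, Peng and Tan \cite{CPT}, who semiconjugate exact systems to interval maps. Our use of the hyperbolic metric, and of reflection across the boundary, follows \cite[\S3, Proposition 3.2]{CPT}. Obtaining a conjugacy as a fixed point on the universal cover is Shub's method for expanding maps \cite{Sh}. We do not discuss the further results of \cite{QYY}, namely the quasiconformal regularity in the hyperbolic case and the explicit parabolic examples.

The paper is arranged as follows. In \S\ref{sec-hyp} we state the key lemma and prove Theorem \ref{existence}. In \S\ref{sec-conj} we prove Theorem \ref{classification}. The key lemma is proved in \S\ref{sec-key}.

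\vskip0.2cm
\noindent\textit{Notation}. We write $\EC$ for the Riemann sphere, $J(f)$ for the Julia set and $f^k$ for the $k$-th iterate of $f$. A \emph{closed annulus} $A$ is the closed region between two disjoint Jordan curves, each separating $0$ from $\infty$. Its inner and outer boundary curves are $\partial_-A$ and $\partial_+A$. For disjoint closed annuli, $A\prec B$ means that $A$ separates $0$ from $B$.

\section{Annular systems and the hyperbolic family}\label{sec-hyp}

We first recall two classical facts.
\begin{itemize}
\item[(A1)] By uniformization and Carath\'eodory's theorem, a closed annulus $A$ admits a homeomorphism onto some $\{1\leq|z|\leq e^{h(A)}\}$ which is conformal in the interior and sends $\partial_-A$ to the unit circle.
\item[(A2)] Let $A,B$ be closed annuli, and let a rational map $f$ send $\Int B$ properly onto $\Int A$. In the coordinates (A1), it has the form $z\mapsto Cz^m$ for an integer $m\neq0$.
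\end{itemize}
We call $m$ the \emph{signed degree}. Thus $f:B\to A$ is a covering which multiplies winding numbers around $0$ by $m$, and $h(B)=h(A)/|m|$. It sends $\partial_\pm B$ to $\partial_\pm A$ if $m>0$, and to $\partial_\mp A$ if $m<0$.

Let $f$ be a rational map, $A$ a closed annulus and $n\geq2$. We call $(f,A)$ an \emph{annular system of type} $\m=(m_1,\cdots,m_n)$ if $f^{-1}(A)$ is the union of disjoint closed annuli $A_1\prec\cdots\prec A_n$ contained in $A$, and $f:A_i\to A$ has signed degree $m_i$. The system is \emph{proper} if $f^{-1}(A)\subset\Int A$, and \emph{exact} if $\partial_-A_1=\partial_-A$ and $\partial_+A_n=\partial_+A$. Gr\"otzsch's inequality, applied to the $A_i$ and the annulus between $A_1$ and $A_2$, gives $\sum_ih(A_i)<h(A)$. Hence
\begin{equation}\label{grotzsch}
\sum_{i=1}^n\frac{1}{|m_i|}<1,\quad\text{and in particular }|m_i|\geq2.
\end{equation}

For $\m$ satisfying \eqref{grotzsch}, let $I_1,\cdots,I_n\subset[0,1]$ be the disjoint closed intervals of lengths $1/|m_i|$, arranged from left to right with equal gaps, such that $0\in I_1$ and $1\in I_n$. Let $L_i(w)=m_iw+\lambda_i$ map $I_i$ onto $[0,1]$. The attractor of the contractions $L_i^{-1}$ is a Cantor set $\mathcal{C}_\m\subset[0,1]$. The \emph{model of type} $\m$ is the Cantor set of circles
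\[
J_\m=\{z:\log|z|\in\mathcal{C}_\m\}
\]
with the map $M_\m:J_\m\to J_\m$ given by $M_\m(z)=e^{\lambda_i}z^{m_i}$ when $\log|z|\in I_i$.

\begin{lema}\label{key}
Let $(f,A)$ be a proper or exact annular system of type $\m$. Then there is an orientation preserving homeomorphism $\phi:\EC\to\EC$ such that $\phi(J(f))=J_\m$ and $\phi\circ f=M_\m\circ\phi$ on $J(f)$.
\end{lema}

The proof is postponed to \S\ref{sec-key}. We now find an annular system for the family \eqref{family}. Put
\begin{equation}\label{type}
\varepsilon_i=(-1)^{n-i+1-p}\quad\text{and}\quad m_i=\varepsilon_id_i\qquad(1\leq i\leq n).
\end{equation}

\begin{lema}\label{proper}
Let $f=f_{p,d_1,\cdots,d_n}$ with $|a_i|=e^{b_i}$, and let $A=\{z:b_0\leq\log|z|\leq b_n\}$. Then $(f,A)$ is a proper annular system of type \eqref{type}.
\end{lema}

\begin{proof}
Write $q_j=d_j+d_{j+1}$. The $j$-th factor in \eqref{family} has exponent $\varepsilon_{j+1}$, and $\varepsilon_{j+1}q_j=m_{j+1}-m_j$. Keeping only the larger term of each factor replaces $\log|f(z)|$ by $\ell(\log|z|)$, where
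\[
\ell(x)=m_1x+\sum_{j=1}^{n-1}(m_{j+1}-m_j)\max\{x,b_j\}.
\]
The function $\ell$ has slope $m_i$ on $[b_{i-1},b_i]$, an interval of length $2t/d_i$. Let $c=b_n-\xi t$, so that $[b_0,b_n]=[c-\xi t,c+\xi t]$. Since $\varepsilon_n=\sigma$, the definition of $b_n$ gives $\ell(b_n)=m_nb_n=c+\varepsilon_nt$. The signs alternate, so by descending induction
\begin{equation}\label{zigzag}
\ell(b_{i-1})=c-\varepsilon_it\quad\text{and}\quad\ell(b_i)=c+\varepsilon_it\qquad(1\leq i\leq n).
\end{equation}

Consider the disjoint round annuli
\[
B_i=\{z:b_{i-1}+\log n\leq\log|z|\leq b_i-\log n\}\subset\Int A.
\]
For $z\in B_i$, let $\zeta_j=(a_j/z)^{q_j}$ if $j<i$, and $\zeta_j=(z/a_j)^{q_j}$ if $j\geq i$. Then $|\zeta_j|\leq n^{-q_j}$ and
\begin{equation}\label{factor}
f(z)=C_iz^{m_i}\prod_{j=1}^{n-1}(1-\zeta_j)^{\varepsilon_{j+1}},
\end{equation}
where $C_i$ is a constant with $\log|C_iz^{m_i}|=\ell(\log|z|)$. Bernoulli's inequality $n^q-1\geq q(n-1)$ gives $\sum_jq_j|\zeta_j|/(1-|\zeta_j|)\leq1$. Therefore
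\begin{equation}\label{estimate}
\big|\log|f(z)|-\ell(\log|z|)\big|\leq1\quad\text{and}\quad\Big|\frac{zf'(z)}{f(z)}-m_i\Big|\leq1\qquad(z\in B_i).
\end{equation}

The derivative of $\log|f|$ with respect to $\log|z|$ along a ray is $\re(zf'/f)$. Since $d_i\geq2$, the function $\varepsilon_i(\log|f|-c)$ has positive derivative along each radial segment of $B_i$. By \eqref{zigzag} and \eqref{estimate}, it starts below $-\xi t$ and ends above $\xi t$, because $t-d_i\log n-1>\xi t$. Hence $A_i:=B_i\cap f^{-1}(A)$ is a closed annulus bounded by two smooth graphs in polar coordinates, and $f$ maps $\Int A_i$ properly onto $\Int A$. By \eqref{factor}, the signed degree is $m_i$.

Counted with multiplicity, $f$ has $d_1+\sum_jq_j+d_n=2\sum_id_i$ zeros and poles in $\EC$ altogether. So $\deg f=\sum_id_i$. Each point of $A$ already has this many preimages in $\bigcup_iA_i$, and thus $f^{-1}(A)=\bigcup_iA_i$.
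\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By Lemmas \ref{key} and \ref{proper}, the Julia set is homeomorphic to $J_\m$. The set $U=\EC\setminus A$ consists of two disks and $f(\overline U)\subset U$. By the Schwarz lemma, every point of $U$ converges to an attracting cycle. By \eqref{estimate}, all critical values lie in $U$. So $f$ is hyperbolic.
\end{proof}

\section{Topological conjugacy for general Cantor circle Julia sets}\label{sec-conj}

In this section, $f$ is a rational map and $H:\mathcal{C}\times\mathbb{S}^1\to J(f)$ is a homeomorphism. The Julia components are the Jordan curves $\gamma_x=H(x,\cdot)$, which depend continuously on $x\in\mathcal{C}$ in the uniform topology. The Julia set has no interior. A \emph{side} is a complementary component of some $\gamma_x$. An \emph{end} is a side contained in the Fatou set, so it is a Fatou component. Distinct ends have disjoint closures, since $J(f)$ is not a single curve.

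\begin{lema}\label{ends}
Every side contains an end, and there are only finitely many ends.
\end{lema}

\begin{proof}
Given a side $\Delta$, choose a coordinate in which $\infty\notin J(f)\cup\overline\Delta$. By compactness, one of the curves $\gamma_x\subset\overline\Delta$ has least Euclidean diameter. Its bounded side lies in $\Delta$. It is an end, since a Julia component inside it would have smaller diameter.

If there were infinitely many ends, we could find distinct bounded ends with boundaries $\gamma_{x_k}$, where $x_k\to x$. Take a point $a$ in the bounded side of $\gamma_x$. For all large $k$, the curve $\gamma_{x_k}$ has nonzero winding number around $a$. Then $a$ lies in several ends, which is impossible.
\end{proof}

\begin{lema}\label{exact}
After a M\"obius conjugation, there is a closed annulus $A$ such that $(f,A)$ is an exact annular system whose signed degrees alternate in sign.
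\end{lema}

\begin{proof}
Let $D$ be an end. The domain $f(D)$ lies in the Fatou set, and its boundary lies in $f(\partial D)$, hence in one Julia component. So $f(D)$ is an end.

Let $N\geq2$ be the number of ends and $X$ the complement of the union of their closures. Then $X$ has Euler characteristic $\chi(X)=2-N$, and $f^{-1}(X)\subset X$. The set $\Gamma=f^{-1}(\partial X)$ contains $\partial X$ and is a union of Julia components. This union is finite, because the preimage of a continuum has at most $\deg f$ components \cite[Lemma 5.7.2]{Be}.

The curves of $\Gamma$ cut $X$ into finitely many domains, whose Euler characteristics add up to $\chi(X)$. None of these domains is bounded by a single curve, since it would then contain an end by Lemma \ref{ends}. So each has $\chi\leq0$. The components of $f^{-1}(X)$ are among them. Together with the Riemann--Hurwitz formula, this gives
\[
\chi(X)\leq\chi(f^{-1}(X))\leq(\deg f)\,\chi(X).
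\]
As $\deg f\geq2$, we get $\chi(X)\geq0$, and so $N=2$.

Denote the ends by $D_0$ and $D_\infty$, normalize so that they contain $0$ and $\infty$ respectively, and put $A=\overline X$. By Lemma \ref{ends}, every Julia component separates $0$ from $\infty$. Therefore $\Gamma$ cuts the sphere into a chain consisting of $D_0$, finitely many annuli, and $D_\infty$. Each member of the chain is mapped properly onto $X$ or onto an end. Since $f$ is open, both possibilities occur next to each curve of $\Gamma$, so they alternate along the chain. It follows that $f^{-1}(A)$ consists of disjoint closed annuli $A_1\prec\cdots\prec A_n$ with $\partial_-A_1=\partial_-A$ and $\partial_+A_n=\partial_+A$.

If $n=1$, then $f(X)=X$, and Montel's theorem gives $J(f)=\partial A$, a contradiction. So $n\geq2$. Finally, the annulus between $A_i$ and $A_{i+1}$ is mapped onto an end. Hence $f(\partial_+A_i)=f(\partial_-A_{i+1})$, which means that the signed degrees on $A_i$ and $A_{i+1}$ have opposite signs.
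\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $\m$ be the type given by Lemma \ref{exact}. Put $d_i=|m_i|$, and put $p=1$ if $m_n>0$ and $p=0$ otherwise. Then $\sum_i1/d_i<1$ by \eqref{grotzsch}, and $\m$ is given by \eqref{type}. By Lemma \ref{proper}, the map $g$ has a proper annular system of the same type. Lemma \ref{key} provides conjugacies $\phi_f$ and $\phi_g$ to the same model, and we take $\phi=\phi_g^{-1}\circ\phi_f$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec-key}

We work in the universal cover. Let $\tau=2\pi\mathrm{i}$, $h=h(A)$ and $S=\{w:0\leq\re w\leq h\}$. The exponential map and (A1) give a covering $P:S\to A$, holomorphic in the interior, whose deck group is generated by $w\mapsto w+\tau$. The sets $S_i=P^{-1}(A_i)$ are disjoint closed topological strips, and $P:S_i\to A_i$ is a universal covering. So $f|_{A_i}$ lifts to a homeomorphism $F_i:S_i\to S$, conformal in the interior, with
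\begin{equation}\label{period}
F_i(w+\tau)=F_i(w)+m_i\tau.
\end{equation}
Let $F:\bigcup_iS_i\to S$ be equal to $F_i$ on $S_i$. The following lemma will give the injectivity of the conjugacy.

\begin{lema}\label{separate}
Suppose that for every $k\geq0$ the points $u_k=F^k(u)$ and $v_k=F^k(v)$ are defined and lie in the same strip $S_{i_k}$. If $|u_k-v_k|$ is bounded, then $u=v$.
\end{lema}

\begin{proof}
Since each $F_i$ is injective, we may discard finitely many initial terms. We claim that there are open vertical strips $\Omega_k\ni u_k,v_k$ and a number $\delta>0$ such that:
\begin{itemize}
\item[(a)] $F_{i_k}^{-1}$ defines a holomorphic map $G_k:\Omega_{k+1}\to\Omega_k$ which is not onto, and only finitely many different strips and maps occur;
\item[(b)] for infinitely many $k$, both $u_k$ and $v_k$ lie in $\Omega_k^\delta:=\{w\in\Omega_k:\operatorname{dist}(w,\partial\Omega_k)\geq\delta\}$.
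\end{itemize}
Indeed, $u_k$ and $v_k$ lie in $W_k=F_{i_k}^{-1}(S_{i_{k+1}})$, which is one of $n^2$ closed sets invariant under translation by $\tau$. If $W_k\cap\partial S=\emptyset$ for infinitely many $k$, we take $\Omega_k=\Int S$ for all $k$.

Otherwise we may assume that every $W_k$ meets $\partial S$. Then the system is exact, and $S_{i_k}$ contains one boundary line $\Lambda_k$ of $S$ and has positive distance from the other. The image $F(\Lambda_k)$ is a boundary line of $S$ which meets $S_{i_{k+1}}$, so it is $\Lambda_{k+1}$. Let $\Omega_k$ be the open strip of width $2h$ with central line $\Lambda_k$. By Schwarz reflection, $F_{i_k}^{-1}$ extends across $\Lambda_{k+1}$ to a holomorphic map $G_k:\Omega_{k+1}\to\Omega_k$. Its image lies in the union of $S_{i_k}$ and its mirror image in $\Lambda_k$. This union contains $u_k,v_k$ and has positive distance from $\partial\Omega_k$. The claim follows.

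Let $\rho_k$ be the hyperbolic distance between $u_k$ and $v_k$ in $\Omega_k$. By (a) and the Schwarz--Pick lemma, the derivative of $G_k$ has hyperbolic norm less than $1$ everywhere, so $\rho_k\leq\rho_{k+1}$. This norm is continuous, and it is vertically periodic by \eqref{period}. Hence it is at most some $\kappa<1$ on $\Omega_{k+1}^\delta$, with $\kappa$ independent of $k$.

The substrip $\Omega_k^\delta$ is hyperbolically convex, being a metric neighborhood of the central geodesic, and the hyperbolic density is bounded on it. So there is a constant $C$ such that $\rho_{k-1}\leq\kappa\rho_k$ and $\rho_k\leq C$ for every $k\geq1$ as in (b). It follows that $\rho_0\leq C\kappa^j$ for every $j$, and thus $u=v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $S'=\{w:-\eta\leq\re w\leq1+\eta\}$ and $S_i'=L_i^{-1}(S')$. In the exact case we take $\eta=0$. In the proper case we take $\eta>0$ so small that the $S_i'$ are disjoint; they then lie in $\Int S'$. In both cases the $S_i'$ are arranged in $S'$ as the $S_i$ are in $S$. Moreover, $F_i$ and $L_i$ both preserve or both interchange the left and right boundaries, according to the sign of $m_i$. Let $L$ be equal to $L_i$ on $S_i'$. The points whose $L$-orbits stay in $\bigcup_iS_i'$ are those with $\re w\in\mathcal{C}_\m$.

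Call a continuous map $\Phi$ from $S$ or $\partial S$ to $S'$ \emph{equivariant} if $\Phi(w+\tau)=\Phi(w)+\tau$. Then $\Phi(w)-w$ is bounded, and such maps form a complete space in the uniform metric. By \eqref{period}, the operation
\begin{equation}\label{pull}
\Phi\longmapsto L_i^{-1}\circ\Phi\circ F_i
\end{equation}
preserves the equivariance relation, and it divides distances by $|m_i|\geq2$.

\smallskip
\emph{Step 1: the boundary.} We choose an equivariant homeomorphism $\psi:\partial S\to\partial S'$ which sends the left line to the left line. In the proper case any choice will do. In the exact case $F(\partial S)\subset\partial S$, and we require also that $\psi\circ F=L\circ\psi$.

To obtain this, note that \eqref{pull}, with $i=1$ on the left line and $i=n$ on the right line, is a contraction of the space of equivariant maps $\partial S\to\partial S'$ sending left to left and right to right. Let $\psi$ be its fixed point. If $\psi(u)=\psi(v)$, then $\psi(F^k(u))=\psi(F^k(v))$ for all $k$. So $F^k(u)$ and $F^k(v)$ lie on the same line at bounded distance, and $u=v$ by Lemma \ref{separate}. Being injective and equivariant, $\psi$ is a homeomorphism.

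\smallskip
\emph{Step 2: an initial homeomorphism.} Put $\Phi_0=\psi$ on $\partial S$ and $\Phi_0=L_i^{-1}\circ\psi\circ F_i$ on $\partial S_i$. By Step 1 these definitions are consistent. These curves cut $S$ into finitely many strips, and their images cut $S'$ in the same order. Each of the strips covers a closed annulus. By (A1), it can be identified with $[0,1]\times\R$ so that translation by $\tau$ becomes $(x,y)\mapsto(x,y+1)$. In these coordinates the boundary values of $\Phi_0$ are homeomorphisms $\alpha_0,\alpha_1$ of $\R$ commuting with $y\mapsto y+1$, hence increasing. Extend them by
\[
(x,y)\longmapsto\big(x,\,(1-x)\alpha_0(y)+x\alpha_1(y)\big).
\]
We obtain an equivariant homeomorphism $\Phi_0:S\to S'$ with $\Phi_0(S_i)=S_i'$.

\smallskip
\emph{Step 3: the conjugacy.} Consider the complete space of equivariant maps $\Phi:S\to S'$ which agree with $\Phi_0$ outside $\bigcup_i\Int S_i$, and in particular on $\partial S$. Define $T\Phi$ by \eqref{pull} on each $S_i$, and by $\Phi_0$ elsewhere. Since $F_i(\partial S_i)=\partial S$, we have $T\Phi=\Phi_0$ on $\partial S_i$. So $T$ is a contraction of this space into itself. Its fixed point $\Phi$ satisfies
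\[
\Phi(S_i)\subset S_i'\quad\text{and}\quad\Phi\circ F=L\circ\Phi\ \text{ on }\textstyle\bigcup_iS_i,
\]
and it maps $S\setminus\bigcup_iS_i$ bijectively onto $S'\setminus\bigcup_iS_i'$.

Each $T^k\Phi_0$ is surjective and $S/\tau\mathbb{Z}$ is compact, so the uniform limit $\Phi$ is surjective. Suppose that $u\neq v$ have the same image under $\Phi$. Then they lie in the same $S_i$, and $F(u),F(v)$ are again distinct points with the same image. By induction this holds for all iterates. Since $\Phi(w)-w$ is bounded, we have a contradiction to Lemma \ref{separate}.

Thus $\Phi$ is bijective, and $\phi\circ P=\exp\circ\,\Phi$ defines a homeomorphism $\phi:A\to\exp(S')$. It preserves the inner and outer boundaries and their orientations. By Carath\'eodory's theorem and radial extension in the two complementary disks, it extends to an orientation preserving homeomorphism of $\EC$. It maps $K=\bigcap_{k\geq0}f^{-k}(A)$ onto $J_\m$ and conjugates $f|_K$ to $M_\m$.

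\smallskip
\emph{Step 4: $K$ is the Julia set.} The open set $\EC\setminus A$ is forward invariant, so Montel's theorem gives $J(f)\subset K$. Hence $\phi(J(f))$ is a nonempty closed subset of $J_\m$ which is backward invariant under $M_\m$. The set $J_\m$ is covered by $n^k$ round annuli of logarithmic width at most $2^{-k}$, one for each itinerary of length $k$. For any $z\in J_\m$, each of them contains at least $2^k$ points of $M_\m^{-k}(z)$, equally spaced on a circle centered at $0$. So every backward orbit is dense in $J_\m$, and $\phi(J(f))=J_\m$. This proves Lemma \ref{key}, and with it Theorems \ref{existence} and \ref{classification}.
\end{proof}

\end{document}
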